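# A polynomial-time algorithm for computing the stationary distribution vector in level-dependent quasi-birth-and-death processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known algorithms for level-dependent quasi-birth-and-death processes treat the levels one at a time. Their cost can therefore be exponential in the length of the model description and in the number of digits required. We show that this can be avoided when the rates are piecewise polynomial in the level and states in neighboring levels communicate by short paths. For a chain with $N$ levels, stationary probabilities and moments can be computed with relative error $\varepsilon$ in time polynomial in $\log N$, $\log(1/\varepsilon)$, the number of phases and the bit length of the rates. No drift, mixing or reversibility assumption is needed. For infinitely many levels, we obtain the corresponding result under a moment condition, without being given a Lyapunov function or a truncation level. The algorithm applies logarithmic reduction to power series in a parameter that switches the level dependence on. The main estimate shows that, after a scalar normalization, these series converge rapidly on each of polynomially many blocks of levels. We apply the results to upper block-Hessenberg chains with phase-type jumps, BMAP/M/$\infty$ queues and M/M/$s$ retrial queues.

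## 1 Introduction

Let $\mathbb L_k=\{k\}\times\{1,\dots,m\}$ for integers $0\le k\le N$, where $N$ may be infinite. We study an ergodic continuous-time Markov chain on $\bigcup_k\mathbb L_k$ with generator

$$
Q=\begin{pmatrix}
Q_{0,0}&Q_{0,1}&O&\cdots\\
Q_{1,0}&Q_{1,1}&Q_{1,2}&\cdots\\
O&Q_{2,1}&Q_{2,2}&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
$$

Such a chain is a *level-dependent quasi-birth-and-death process* (LD-QBD) with $m$ phases, and $\mathbb L_k$ is its level $k$. Write $\pi=(\pi_0,\pi_1,\dots)$ for its stationary distribution vector and $e$ for a column vector of ones. The task is to compute $\pi f=\sum_k\pi_kf_k$ for a column vector $f\ge0$.

We suppose that $Q$ and $f$ are *piecewise polynomial*. This means that the levels are divided into finitely many intervals, called *pieces*, on each of which

$$
Q_{k,k-1}=A_{-1}(k),\qquad Q_{k,k}=A_0(k),\qquad Q_{k,k+1}=A_1(k),\qquad f_k=f(k).
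$$

The entries are polynomials with rational coefficients, and $(A_{-1}+A_0+A_1)e\equiv0$. The entries of $A_{\pm1}$ and the off-diagonal entries of $A_0$ are the *rate polynomials*. Level $0$ and, if it exists, level $N$ form pieces of their own. The input lists all coefficients and the endpoints of the pieces in binary. Suitable choices of $f$ give individual probabilities, tail probabilities and moments.

We assume the following local form of irreducibility throughout.

**Condition 1.** *An integer $h$ is given such that, whenever the levels of two states $x,y$ differ by at most one, $y$ can be reached from $x$ in at most $h$ transitions.*

For $0<\varepsilon<1/2$, define the size of the problem by

$$
S=(\text{bit length of the input})+h+\lceil\log_2(1/\varepsilon)\rceil .
$$

Our main result is that, for finite $N$, a deterministic algorithm computes $\pi f$ with relative error $\varepsilon$ in a number of bit operations polynomial in $S$ (Theorem 3.1). The number of levels may be exponential in $S$. The distribution may have several modes separated by states of probability $e^{-\Omega(N)}$, and these probabilities are also obtained with small relative error.

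For $N=\infty$, the same conclusion holds if the stationary mean of the level, weighted by the total jump rate plus $f$, is finite. Under a weaker condition, each fixed chain can be solved in time polynomial in $\log(1/\varepsilon)$ (Theorem 3.2).

The earlier work falls into three groups. The first concerns general level-dependent chains. It includes level reduction [9], the algorithms in [2, 6, 17], and Takine's algorithm [19] for upper block-Hessenberg chains. Masuyama [15] gives a sequential update algorithm that converges under a drift condition and a summability condition, and removes these conditions in [16]. All these methods, which remain in current use [13], process every level up to the truncation level. The recursion of [15] is our starting point, and we show how to skip almost all of its steps.

The second group concerns level-independent chains, for which the number of eliminated levels can be doubled at each step. This is the basis of logarithmic reduction [14], cyclic reduction [3] and the folding algorithm [20]. First-passage matrices of such chains are computable in polynomial time, by Etessami, Wojtczak and Yannakakis [8] in the unit-cost model and by Stewart, Etessami and Yannakakis [18] in the Turing model. Bright and Taylor [6] extend the formulas of logarithmic reduction to LD-QBDs, but the number of distinct matrices then doubles at each step.

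The third group concerns recurrences with polynomial coefficients. Their $N$th term can be found in about $\sqrt N$ arithmetic operations [5], and solutions of a fixed holonomic equation can be evaluated rapidly to many digits [11]. These bounds are not polynomial in the size of the model. To our knowledge, no such bound was previously known for LD-QBDs.

Our method replaces the rates at level $c+k$ by their values at $c+\theta k$. The chain is level independent at $\theta=0$, and doubling computes its Taylor coefficients in $\theta$. The difficulty is to reach $\theta=1$ over blocks of exponential length. Expansion in an interpolation parameter is familiar from Barvinok's method for partition functions [1]. That method requires a zero-free region, whereas we prove a bound for normalized determinants.

Section 2 linearizes the level-by-level recursion and proves two lemmas on matrix products. Section 3 presents the algorithm and the main theorems. Section 4 treats upper block-Hessenberg chains and queueing models, and Section 5 discusses the limits of the results.

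## 2 The level-by-level recursion

We recall the recursion in Section 2.1, turn it into a product of positive linear operators in Section 2.2, and collect tools for estimating that product in Section 2.3. Until Section 3.4, $N$ is finite.

The symbol $\mathrm{poly}$ stands for a quantity bounded by a polynomial in $S$ with absolute coefficients. We write $x\lesssim y$ if $x\le2^{\mathrm{poly}}y$, and call $x$ *moderate* if $1\lesssim|x|\lesssim1$. For vectors and matrices, $|\cdot|$ is the largest modulus of an entry. We use the standard polynomial-time algorithms for linear algebra over $\mathbb Q(t)$, resultants, complex root approximation and truncated power series.

### 2.1 The recursion and a preliminary reduction

Define

$$
K_k=-Q_{k,k}-Q_{k,k-1}F_{k-1},\qquad
F_k=K_k^{-1}Q_{k,k+1},\qquad
u_k=K_k^{-1}(f_k+Q_{k,k-1}u_{k-1}), \tag{2.1}
$$

where $Q_{0,-1}=O$, and where $F_k,u_k$ are defined for $k<N$. The stochastic matrix $F_k$ gives the phase at first passage from level $k$ to level $k+1$. The vector $u_k$ is the mean integral of $f$ during that passage. For $f=e$, the quantities $K_k^{-1}$ and $u_k$ are $U_k^*$ and $u_k^*$ of [15].

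The balance equations give $\pi_k=\pi_{k+1}Q_{k+1,k}K_k^{-1}$, and hence

$$
\pi_NK_N=0,\qquad \pi f=\pi_N(f_N+Q_{N,N-1}u_{N-1}). \tag{2.2}
$$

Running the recursion also with $f=e$ fixes the normalization of $\pi_N$.

On each piece other than $\{0\}$ and $\{N\}$, put

$$
\chi(t,z)=\det\big(A_1(t)z^2+A_0(t)z+A_{-1}(t)\big),\qquad
\Psi(t)=\det A_1(t)\,\det A_{-1}(t)\,\operatorname{disc}_z\chi(t,z),
$$

where the discriminant is taken in degree $2m$.

**Lemma 2.1.** *In polynomial time, $Q$ can be modified so that all off-diagonal entries in its three block diagonals are positive and $\Psi\not\equiv0$ on each of these pieces. The modification changes every stationary probability by a relative amount of at most $\varepsilon/4$.*

The proof is in Appendix A. Until Section 3.4, we assume that this modification has been made.

### 2.2 A positive linearization

Fix a piece and a real $t$ at which the rate polynomials are positive and $\Psi(t)\ne0$. Let $G^\downarrow$ and $G^\uparrow$ be the minimal nonnegative solutions of

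$$
A_1X^2+A_0X+A_{-1}=O\qquad\text{and}\qquad A_{-1}X^2+A_0X+A_1=O,
$$

respectively. They are the first-passage matrices of the level-independent QBD with these blocks, so they are positive and substochastic.

We use the following result [3, Theorem 5.20; 4, Section 2.2], transferred to continuous time by uniformization. The roots of $\chi(t,\cdot)$ can be numbered so that $z_1,\dots,z_m$ are the eigenvalues of $G^\downarrow$ and $z_{m+1}^{-1},\dots,z_{2m}^{-1}$ are those of $G^\uparrow$. The Perron roots are $z_m$ and $z_{m+1}^{-1}$, and at least one of them equals $1$. In our case the roots are simple, and Perron's theorem gives

$$
|z_a|<z_m<z_{m+1}<|z_b|\qquad(a<m,\ b>m+1). \tag{2.3}
$$

Let $v$ be the left Perron probability vector of $G^\uparrow$. We make the usual rank-one correction and set

$$
H(t)=G^\uparrow+(e-G^\uparrow e)v,\qquad
\lambda(t)=\det A_1(t)\prod_{b=m+2}^{2m}z_b .
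$$

The matrix $H$ is positive and stochastic. It fixes $e$ and agrees with $G^\uparrow$ on the invariant subspace $\ker v$. Hence it solves the same equation as $G^\uparrow$, and its eigenvalues are $1,z_{m+2}^{-1},\dots,z_{2m}^{-1}$.

We linearize (2.1) by the classical device of compound matrices. Let

$$
C(t)=\begin{pmatrix}O&I\\-A_1^{-1}A_{-1}&-A_1^{-1}A_0\end{pmatrix},\qquad
\mathbf 1=\begin{pmatrix}e\\e\end{pmatrix},\qquad
\mathcal W=\mathbf 1\wedge\textstyle\bigwedge^{m-1}\mathbb C^{2m}.
$$

The eigenvalues of $C$ are the $z_a$, and $C\mathbf 1=\mathbf 1$. Let $M(t)$ be the restriction of $\det A_1(t)\cdot\bigwedge^mC(t)$ to $\mathcal W$.

For a matrix $F$ with $Fe=e$, let $\omega(F)\in\mathcal W$ be the exterior product of the columns of $\binom FI$. Up to signs, its coordinates are the minors of $F$. Let $\delta$ be the coordinate functional belonging to the empty minor, so that $\delta(\omega(F))=1$.

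If $F$ is stochastic, $K=-A_0-A_{-1}F$ and $F'=K^{-1}A_1$, then $C\binom FI=\binom{F'}I A_1^{-1}K$. Consequently,

$$
M(t)\,\omega(F)=\det K\cdot\omega(F'),\qquad
M(t)\,\omega(H(t))=\lambda(t)\,\omega(H(t)). \tag{2.4}
$$

Here $F'$ is stochastic. Since $K$ is an M-matrix with $Ke=A_1e$, we also have

$$
\det K\ge\prod_i(A_1e)_i,\qquad F'_{ij}\ge (A_1)_{ij}/|A_0|. \tag{2.5}
$$

A hat will denote the object obtained by interchanging $A_1$ and $A_{-1}$. This replaces the roots by their reciprocals. Since $\prod_az_a=\det A_{-1}/\det A_1$, we obtain

$$
\widehat\lambda=\lambda z_mz_{m+1}. \tag{2.6}
$$

For a map $\sigma$ of the phases into themselves, let $E_\sigma$ be the stochastic matrix with ones at the positions $(i,\sigma(i))$. Minors are affine in each row, so

$$
\omega(F)=\sum_\sigma\Big(\prod_iF_{i,\sigma(i)}\Big)\omega(E_\sigma)\qquad\text{whenever }Fe=e. \tag{2.7}
$$

Let $\preceq$ be the order defined by the convex cone generated by the $\omega(E_\sigma)$. By (2.4), $M(t)$ preserves this cone. By (2.7), for stochastic $F,F'$,

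$$
F\le aF'\quad\Longrightarrow\quad\omega(F)\preceq a^m\omega(F'). \tag{2.8}
$$

**Lemma 2.2.** *Let $H$ be a stochastic matrix with moderate entries. Then*

$$
\|w\|_H=\min\{a\ge0:\ \operatorname{Re}(e^{i\varphi}w)\preceq a\,\omega(H)\text{ for all real }\varphi\}
$$

*is a norm on $\mathcal W$, and $|w|\le\|w\|_H\lesssim|w|$.*

*Proof.* Every element $x$ of the cone satisfies $|x|\le\delta(x)$. Applying this to $a\omega(H)\pm\operatorname{Re}(e^{i\varphi}w)$ gives the first inequality.

By (2.7), $\|\omega(F)\|_H\lesssim1$ for every complex $F$ with $Fe=e$ and $|F|\le m$. Let $b_1,\dots,b_{2m}$ be the standard basis. Replacing the first column of $\binom FI$ by the sum of all columns gives

$$
\omega(F)=\mathbf 1\wedge\bigwedge_{j=2}^m\Big(b_{m+j}+\sum_{i=1}^mF_{ij}b_i\Big),
$$

in which the $F_{ij}$, $j\ge2$, are free variables.

The vectors $\mathbf 1\wedge b_{i_1}\wedge\dots\wedge b_{i_{m-1}}$, with increasing indices different from $m+1$, form a basis of $\mathcal W$. Each is, up to sign, the coefficient of a monomial in the last display. It is therefore an average of unimodular multiples of $\omega(F)$ over $|F_{ij}|=1$, $j\ge2$, and has norm $\lesssim1$. There are at most $4^m$ basis vectors, and the coefficients of $w$ in this basis are coordinates of $w$ up to sign. The second inequality follows, and the norm axioms are immediate. $\square$

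*Remark 2.1.* The dimension of $\mathcal W$ is exponential in $m$. This space is used only in the proofs.

### 2.3 Slowly varying products

The first lemma will control the roots $z_a$ at complex $t$. Its proof uses the invariant polygon of Dmitriev and Dynkin [7].

**Lemma 2.3.** *If $z$ is an eigenvalue of an $m\times m$ stochastic matrix, then*

$$
|z^k-1|\le64m^3(1-|z|)\qquad\text{for some }k\in\{1,\dots,m\}.
$$

*Proof.* Put $\gamma=1-|z|$. If $\gamma\ge1/(10m^3)$, take $k=1$. Otherwise write $z=|z|e^{i\varphi}$, and put $\alpha=\pi/(4m)$ and $J=1/(5m^2\gamma)>2m$, with $J=\infty$ if $\gamma=0$.

Choose a right eigenvector $x$ with $|x|=1$ and one entry equal to $1$. Every power $z^j$ is then a convex combination of the entries of $x$. For $0\le j\le J$ we have $|z|^j\ge1-1/(5m^2)\ge\cos\alpha$. Hence $j\varphi$ lies within $\alpha$ of the argument of some entry of $x$.

These angles thus lie in $m$ arcs of length $2\alpha$, which leave a gap longer than $2\alpha$. Two of $0,\varphi,\dots,m\varphi$ lie in the same arc, so $\psi=\operatorname{dist}(k\varphi,2\pi\mathbb Z)\le2\alpha$ for some $1\le k\le m$. The angles $\ell k\varphi$, $0\le\ell\le J/m$, move in steps of $\psi$ and cannot cross the gap. Therefore $\psi\le4\pi m/J=20\pi m^3\gamma$, and $|z^k-1|\le\psi+k\gamma\le64m^3\gamma$. $\square$

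The next lemma turns a crude bound on powers into a sharp bound on products. Its telescoping step is a discrete form of freezing the coefficients of an evolution equation, as in Kato and Tanabe [12].

**Lemma 2.4.** *Let $c$ be real, and let $P(t)$, $|t-c|<\rho$, be a holomorphic family of operators on a finite-dimensional normed space. Suppose that $\beta\ge1$ and that, for all $j\ge0$,*

$$
\|P(t)^j\|\le e^\beta\ \text{ on the disc},\qquad \|P(t)^j\|\le2\ \text{ on its real diameter}.
$$

*If $t_0=c$ and $\sum_{k=1}^n|t_k-t_{k-1}|\le\rho/(144\beta)$, then*

$$
\|P(t_n)\cdots P(t_1)-P(c)^n\|\le\tfrac12 .
$$

*Proof.* The function $\log\|P(t)^j\|$ is subharmonic. In either half-disc, the harmonic measure of the semicircle at $t$ is at most $(4/\pi)\arctan(|t-c|/\rho)\le2|t-c|/\rho$. Hence $\|P(t)^j\|\le2\exp(1)<6$ for $|t-c|\le\rho/(2\beta)$. By Cauchy's estimate, every function $t\mapsto P(t)^j$ has Lipschitz constant at most $24\beta/\rho$ on $|t-c|\le\rho/(4\beta)$.

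Put $\Pi_k=P(t_k)\cdots P(t_1)$ and $\Pi_0=I$. Then

$$
\Pi_n-P(c)^n=\sum_{k=1}^n\big[P(t_k)^{n-k+1}-P(t_{k-1})^{n-k+1}\big]\Pi_{k-1}.
$$

By induction on $n$, each $\|\Pi_{k-1}\|$ is at most $3$. The sum therefore has norm at most $3\cdot(24\beta/\rho)\cdot\rho/(144\beta)=1/2$. $\square$

## 3 Main results

Section 3.1 divides the levels into polynomially many blocks. Section 3.2 represents the passage across a block by rapidly convergent series. Section 3.3 computes these series and proves the theorem for finite chains, and Section 3.4 treats infinite chains.

### 3.1 A partition of the levels

Given $\beta\ge1$, call $\{c+1,\dots,c+W\}$, $W\ge2$, a *regular block* if $c,\dots,c+W$ lie in one piece and the following hold on the disc $\mathbb D=\{|t-c|<600\beta W\}$.

* **(a)** $\Psi$ has no zero in $\mathbb D$. The rate polynomials and the nonzero entries of $f(t)$ are positive and moderate on the real diameter.
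* **(b)** $\lambda$ and $\widehat\lambda$ are holomorphic and moderate on $\mathbb D$. Either $|\lambda|\ge|\widehat\lambda|$ throughout $\mathbb D$, or the reverse inequality holds throughout.
* **(c)** $P=M/\lambda$ satisfies the hypotheses of Lemma 2.4 on $\mathbb D$ in the norm $\|\cdot\|_{H(c)}$. So does $\widehat P=\widehat M/\widehat\lambda$ in the norm $\|\cdot\|_{\widehat H(c)}$.

**Proposition 3.1.** *For some $\beta=\mathrm{poly}$, the levels can be partitioned in polynomial time into polynomially many single levels and regular blocks.*

*Proof.* We use the following splitting procedure twice. Take an interval of levels, a nonzero rational polynomial $g$ of polynomial size, and an integer $L=\mathrm{poly}$. At the current level $c$, find a lower estimate $d$, correct within a factor of two, for the distance from $c$ to the complex zeros of $g$. Advance by $W=\max(1,\lfloor d/L\rfloor)$ levels, or to the end of the interval.

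If $W\ge2$, then $g$ has no zero in $|t-c|<LW$. For each zero and each dyadic range of $d$, there are $O(L)$ steps at which that zero is the nearest one. The total number of steps is thus $O(1+L\deg g\,\log(2LN))$.

*Step 1: the first splitting.* Treat the first level of each piece as a single level. On the remainder, let $g$ be the product of $\Psi$, the rate polynomials, the nonzero entries of $f$, and the numerator of the lowest nonzero coefficient of

$$
\prod_{k=1}^m\prod_{a\ne b}\big(y-z_a^k+z_b^k\big)\in\mathbb Q(t)[y]. \tag{3.1}
$$

This polynomial is computable by resultants, and its denominators divide a power of $\det A_1$. Apply the splitting procedure with a value of $L\ge2$ to be fixed below.

Consider a resulting block with $W\ge2$, and let $\mathbb D_1=\{|t-c|<LW/2\}$. The zeros of $g$ are at distance at least $1$ from $\mathbb D_1$, so all the listed factors are moderate there. They do not change sign on the real diameter, which gives (a).

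It follows that the roots $z_a(t)$ are holomorphic on $\mathbb D_1$, and that they and their differences are moderate. The numbering (2.3) persists along the real diameter. Up to sign, the lowest nonzero coefficient in (3.1) is the product of those $z_a^k-z_b^k$ that do not vanish identically. Each factor is $\lesssim1$ in modulus and the product is moderate. Hence each factor is moderate.

*Step 2: the order of the roots at complex points.* Let $w$ be one of the ratios

$$
z_a/z_m\ \ (a<m),\qquad z_m/z_{m+1},\qquad z_{m+1}/z_b\ \ (b>m+1).
$$

There is $k\le m$ with $|w(c)^k-1|\le64m^3(1-|w(c)|)$. For the middle ratio, take $k=1$. For the others, use Lemma 2.3 and the fact that a positive matrix divided by its Perron root is similar to a stochastic matrix.

Since $|w(c)|<1$, Step 1 shows that $w^k-1$ is moderate on $\mathbb D_1$. The Borel–Carathéodory inequality, applied to its logarithm, gives

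$$
\left|\frac{w(t)^k-1}{w(c)^k-1}-1\right|\le\frac1{64m^3}
$$

on a concentric disc $\mathbb D_2$ whose radius is smaller by a polynomial factor of at least two. On this disc, $|w(t)|^k\le|w(c)|^k+1-|w(c)|\le1$. Thus

$$
|z_a|\le|z_m|\le|z_{m+1}|\le|z_b|\qquad(a<m,\ b>m+1)\quad\text{on }\mathbb D_2. \tag{3.2}
$$

One of $z_m,z_{m+1}$ is identically $1$, so (2.6) gives (b).

*Step 3: the complex power bound.* The spectral projectors $\prod_{b\ne a}(C-z_bI)/(z_a-z_b)$ have entries $\lesssim1$ in modulus. The same then holds for a matrix of unit eigenvectors of $C$, its inverse, and their exterior powers.

The space $\mathcal W$ is spanned by the exterior products of $\mathbf 1$ with $m-1$ other eigenvectors. By (3.2), the corresponding eigenvalues of $M$ have modulus at most $|\lambda|$. Hence $|P(t)^jx|\lesssim|x|$ for all $x\in\mathcal W$, $t\in\mathbb D_2$ and $j\ge0$.

For real $c'\in\mathbb D_2$, the entries of $H(c')$ are moderate by (2.5). Lemma 2.2 therefore gives $\|P(t)^j\|_{H(c')}\le e^\beta$ with $\beta=\mathrm{poly}$. The same argument applies to $\widehat P$.

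The parameter $L$ enters these estimates only through $\log(LN)$. We can thus fix $L=\mathrm{poly}$ so that the radius of $\mathbb D_2$ exceeds $(600\beta+1)W$.

*Step 4: the real power bound.* Let $\binom{R_1}{R_2}$, with $m\times2m$ blocks, be the spectral projector of $C$ for $1,z_{m+2},\dots,z_{2m}$. For real $t$, it is real and its range is spanned by the columns of $\binom HI$. Hence $R_1=HR_2$ and $R_2\binom HI=I$. The second identity bounds the smallest singular value of $R_2$ from below, and the first gives

$$
H=\frac{R_1R_2^\top\operatorname{adj}(R_2R_2^\top)}{\det(R_2R_2^\top)} .
$$

The denominator and the entries of the numerator are holomorphic and $\lesssim1$ in modulus on $\mathbb D_1$. They are positive and moderate on its real diameter. Their Taylor polynomials of polynomial degree, rounded to polynomially many bits, therefore have relative error at most $1/(100m)$ on the real diameter of $\mathbb D_2$.

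These polynomials are computable in polynomial time. Indeed, Step 2 shows that the gaps in (2.3) are moderate, so the groups of roots can be identified at $c$. Their Taylor series follow from $\chi(t,z_a(t))=0$, because $\partial_z\chi(c,z_a(c))$ is moderate.

Split the block again, using the product of these polynomials and their counterparts for $\widehat H$. Take the new splitting parameter $L'=\mathrm{poly}$ so large that, for every new block $\{c'+1,\dots,c'+W'\}$ with $W'\ge2$, the logarithm of each polynomial varies by at most $1/(100m)$ on $|t-c'|<600\beta W'$. This disc lies in $\mathbb D_2$. On its real diameter, the entries of $H(t)$ are within a factor $2^{1/(2m)}$ of those of $H(c')$. By (2.8),

$$
2^{-1/2}\omega(H(c'))\preceq\omega(H(t))\preceq2^{1/2}\omega(H(c')).
$$

Since $P(t)$ preserves the cone and fixes $\omega(H(t))$, we obtain $\|P(t)^j\|_{H(c')}\le2$. The same holds for $\widehat P$, which completes (c). $\square$

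### 3.2 A power-series form of the update

Fix a regular block and a stochastic matrix $F_c$, and put $t_k=c+\theta k$. Let $B(\theta)$ be the block-tridiagonal matrix with $W$ block rows, whose $k$th row has the blocks $A_{-1}(t_k),A_0(t_k),A_1(t_k)$. The two blocks falling outside the matrix are omitted, and $A_{-1}(t_1)F_c$ is added to the first diagonal block.

Let $Z_n(\theta)$ be the $(W,n)$ block of $\operatorname{adj}(-B(\theta))$. Put

$$
\Lambda(\theta)=\prod_{k=1}^W\lambda(t_k),\qquad
\widehat\Lambda(\theta)=\prod_{k=1}^W\widehat\lambda(t_k),
$$

and let $\Lambda^*$ be the one of larger modulus according to (b). Define

$$
Y_1=\frac{Z_1}{\widehat\Lambda},\qquad
Y_2=\frac{Z_W}{\Lambda},\qquad
Y_3=\frac1{\Lambda^*}\sum_{n=1}^WZ_nf(t_n).
$$

The matrix $B(1)$ generates the chain censored below level $c+1$ and killed at level $c+W+1$. Thus, with all functions evaluated at $\theta=1$ and $D=\det(-B(1))$,

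$$
F_{c+W}=\frac{\Lambda Y_2A_1(c+W)}{D},\qquad
u_{c+W}=\frac{\widehat\Lambda Y_1A_{-1}(c+1)u_c+\Lambda^*Y_3}{D}. \tag{3.3}
$$

The value of $D$ is determined by $F_{c+W}e=e$.

**Proposition 3.2.** *The functions $Y_1,Y_2,Y_3$ are holomorphic and satisfy $|Y_a(\theta)|\lesssim1$ for $|\theta|\le2$. For $0\le\theta\le1$, their entries are positive and moderate, except that $Y_3\equiv0$ when the polynomial $f(t)$ is zero.*

*Proof.* It suffices to show that

$$
|Z_n(\theta)_{ij}|\lesssim\prod_{k<n}|\lambda(t_k)|\prod_{k>n}|\widehat\lambda(t_k)|
\qquad(|\theta|\le2), \tag{3.4}
$$

and that, for $0\le\theta\le1$, the entry is positive and the reverse inequality holds. For $Y_3$, the upper bound then follows from (b) and $W\lesssim1$, and the lower bound from the term $n=W$ or $n=1$.

Let $\alpha$ be the unit row vector at state $(W,i)$, and set $\overline B=B-Be\alpha$. This is a last-block-column linear augmentation in the sense of [15]. Since $\operatorname{adj}(I-e\alpha)=e\alpha$,

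$$
\operatorname{adj}(-\overline B)=e\alpha\operatorname{adj}(-B).
$$

Hence $(Z_n)_{ij}$ is the principal minor of $-\overline B$ obtained by deleting state $(n,j)$.

For real $\theta$, eliminate the levels on either side of $n$. By (2.4), the resulting determinants $D^\pm$ and stochastic return matrices $F^\pm$ satisfy

$$
\begin{aligned}
\Omega^-&:=M(t_{n-1})\cdots M(t_1)\,\omega(F_c)=D^-\omega(F^-),\\
\Omega^+&:=\widehat M(t_{n+1})\cdots\widehat M(t_W)\,\omega(E_i)=D^+\omega(F^+),
\end{aligned}
$$

where $E_i$ has ones in column $i$ and zeros elsewhere. The Schur complement formula gives

$$
(Z_n)_{ij}=D^-D^+\det\nolimits_j\big(-A_0(t_n)-A_{-1}(t_n)F^--A_1(t_n)F^+\big), \tag{3.5}
$$

where $\det_j$ omits row and column $j$.

By the Cauchy–Binet and Laplace expansions, the right side is a bilinear form in $\Omega^-,\Omega^+$. It has $2^{O(m)}$ terms, whose coefficients are, up to sign, minors of $(A_0\ A_{-1}\ A_1)(t_n)$. In this form, the identity extends holomorphically to $|\theta|\le2$.

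The paths $c,t_1,\dots,t_{n-1}$ and $c,t_W,\dots,t_{n+1}$ have length at most $4W<600\beta W/(144\beta)$. Lemmas 2.2 and 2.4 now give

$$
|\Omega^-|\lesssim\prod_{k<n}|\lambda(t_k)|,\qquad
|\Omega^+|\lesssim\prod_{k>n}|\widehat\lambda(t_k)|.
$$

This proves (3.4).

For the lower bound, let $0\le\theta\le1$ and $n\ge2$. By (2.4), (2.5) and (2.8), we have $P(t_1)\omega(F_c)\succeq a\,\omega(H(c))$ for a moderate $a>0$. Since $P(c)$ fixes $\omega(H(c))$, Lemma 2.4 gives

$$
P(t_{n-1})\cdots P(t_2)\,\omega(H(c))\succeq\tfrac12\,\omega(H(c)).
$$

Applying $\delta$, we find $D^-\gtrsim\prod_{k<n}\lambda(t_k)$. This is trivial for $n=1$, and the argument for $D^+$ is the same. Finally, the matrix in (3.5) is minus a generator with moderate positive off-diagonal entries. By the matrix-tree theorem, its minor $\det_j$ is positive and moderate. $\square$

By Cauchy's estimate, the Taylor polynomial of degree $p$ therefore gives each entry of $Y_a(1)$ with relative error $\lesssim2^{-p}$.

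### 3.3 A doubling algorithm

**Lemma 3.1.** *Let $F_c$ be a positive rational stochastic matrix. Consider the logarithms of $\Lambda$, $\widehat\Lambda$ and the nonzero entries of $Y_1,Y_2,Y_3$. Their Taylor coefficients at $\theta=0$ up to order $p$ can be computed with absolute error $2^{-p'}$ in time polynomial in $S$, $p$, $p'$ and the bit length of $F_c$.*

*Proof.* If $\log\lambda(c+x)=\sum_j\ell_jx^j$, then $\log\Lambda(\theta)=\sum_j\ell_j\theta^j\sum_{k=1}^Wk^j$. The power sums are computable in time polynomial in $j$ and $\log W$. This settles $\Lambda$, and likewise $\widehat\Lambda$.

For the numerators, we use the subtraction-free elimination of Grassmann, Taksar and Heyman [10]. To eliminate a state $x$, record the pivot $q(x)=\sum_{y\ne x}q(x,y)$ and update the remaining states by

$$
q(y,z)\leftarrow q(y,z)+\frac{q(y,x)q(x,z)}{q(x)}\quad(y\ne z),\qquad
f(y)\leftarrow f(y)+\frac{q(y,x)f(x)}{q(x)} .
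$$

Keep the states just above the block as absorbing states, and eliminate every state of the block except $(W,i)$. Its final reward, multiplied by the recorded pivots, is the $(W,i)$ entry of $\operatorname{adj}(-B)f$. This gives $\sum_nZ_nf(t_n)$. Unit rewards on the first or last level give $Z_1$ and $Z_W$.

To organize the elimination, consider levels $0,\dots,n$ with parameters $t,t+\theta,\dots,t+n\theta$. Include all transitions between consecutive levels, but include rewards and transitions within a level only for the interior levels. Eliminate the interior. Let $\mathcal S_n(t,\theta)$ be the list of the resulting rates and rewards on the $2m$ end states, together with the product of the pivots.

The list $\mathcal S_{n+n'}(t,\theta)$ is obtained from

$$
\mathcal S_n(t,\theta)\quad\text{and}\quad\mathcal S_{n'}(t+n\theta,\theta)
$$

by adding the data of the common level and eliminating its $m$ states. Taking $n'=n$ or $n'=1$, we reach $\mathcal S_{W-1}$ in $O(\log W)$ steps. We then put $t=c+\theta$, add the data of the two end levels, including $F_c$, and finish the elimination.

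Store each nonzero quantity as the Taylor polynomial of its logarithm in $(t-c,\theta)$, to total degree $p$. The substitution $t\mapsto t+n\theta$ preserves total degree, so it acts exactly on this representation. Thus one stored list describes both halves of a doubled interval. Products and quotients become sums and differences. Addition becomes $(a,b)\mapsto a+\log(1+e^{b-a})$.

It remains to bound the precision. Every quantity is given by a formula of depth $d=\mathrm{poly}$ in $+,\times,/$. Its inputs are entries of $F_c$, or rate and reward polynomials evaluated at $t+k\theta$ with $k\le W$. On a polydisc of radius $r=2^{-\mathrm{poly}}$ about $(c,0)$, the logarithms of the inputs deviate from their central values by at most $2^{-d}$.

A product or quotient at most doubles this deviation. A sum does not increase it, because the exponential maps a disc of radius at most $1$ onto a convex set. All deviations are therefore at most $1$, and the stored nonconstant coefficients are at most $r^{-p}$ in modulus. The integer parts of the constant terms have polynomially many bits.

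The derivatives of $\log(1+e^x)$ of order $j\ge1$ are $O(j!)$ uniformly for real $x$. Hence each operation amplifies sufficiently small coefficient errors by a factor whose logarithm is polynomial in $S$ and $p$. There are polynomially many operations, so polynomial working precision suffices. $\square$

We can now state the algorithm.

> **Algorithm.** Computing $\pi f$ for finite $N$
>
> **Input:** $Q$, $f$, $h$ and $\varepsilon$.
> **Output:** a binary floating-point approximation to $\pi f$.
>
> 1. Modify $Q$ as in Lemma 2.1.
> 2. Partition the levels as in Proposition 3.1.
> 3. For both rewards $f$ and $e$, process the parts below level $N$ in increasing order.
>    * (a) At a single level, apply (2.1).
>    * (b) At a regular block, compute the series in Lemma 3.1 and exponentiate those for $\log Y_a$. Sum the truncated series of $Y_a$, $\log\Lambda$ and $\log\widehat\Lambda$ at $\theta=1$, and apply (3.3).
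> 4. Solve $\pi_NK_N=0$ up to a scalar, and return the ratio of the two expressions (2.2).

**Theorem 3.1.** *Let $Q$ and $f\ge0$ be piecewise polynomial, let $N<\infty$, and suppose that Condition 1 holds. With Taylor degree and working precision polynomial in $S$, the algorithm returns $\pi f$ with relative error at most $\varepsilon$. Its bit complexity is polynomial in $S$.*

*Proof.* There are polynomially many updates. Consider one across a regular block. By Proposition 3.2, the entries of $Y_a(0)$ are moderate, so the series in Lemma 3.1 can be exponentiated with polynomial loss of precision. Truncation at degree $p$ gives $Y_a(1)$ with relative error $\lesssim2^{-p}$.

By (b) and the Borel–Carathéodory inequality, $|\log\Lambda|$ and $|\log\widehat\Lambda|$ are $\lesssim1$ on $|\theta|\le2$. Their truncated series therefore have absolute error $\lesssim2^{-p}$ at $1$. As (3.3) contains no subtraction, the update has entrywise relative error $\lesssim2^{-p}$, at a cost polynomial in $S$ and $p$.

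The entries of $F_k$ are moderate by (2.5), so we can round it to a positive, exactly stochastic matrix. The logarithms of the nonzero entries of $u_k$ have modulus at most $N\cdot\mathrm{poly}$, so their floating-point exponents have polynomial length.

By the elimination in Lemma 3.1, each exact update is a subtraction-free formula of polynomial depth in the incoming $F$ and $u$. It therefore multiplies errors in their logarithms by at most $2^{\mathrm{poly}}$. The same holds for single levels and for Step 4. The accumulated error is $2^{\mathrm{poly}-p}$, with the polynomial independent of $p$. A choice $p=\mathrm{poly}$ makes it at most $\varepsilon/4$, and Lemma 2.1 finishes the proof. $\square$

*Remark 3.1.* Rational rates are covered by a time change. Multiply the rows of level $k$ by a positive common denominator $d(k)$, and let $\pi'$ be the new stationary vector. Then $\pi f=\pi'(df)/\pi'(de)$. A discrete-time chain is treated by subtracting the identity from its transition matrix.

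### 3.4 Infinitely many levels

Let $N=\infty$, and let $Q$ again be the unmodified generator. Write $\Delta_k$ for the diagonal matrix of total jump rates at level $k$, and put

$$
y_k=\pi_k(\Delta_ke+f_k).
$$

**Condition 2.** $\sum_ky_k<\infty$.

For bounded $f$, this is implied by the summability condition $\sum_k\pi_k\Delta_kv_k<\infty$ of [15], in which the Lyapunov vector $v$ is bounded away from zero.

**Lemma 3.2.** *Under Conditions 1 and 2, one can compute in polynomial time an integer $\nu\ge1$ such that*

$$
\sum_kk^{1/\nu}y_k<\infty. \tag{3.6}
$$

*For every integer $\nu\ge1$ satisfying (3.6), there is a computable $R_0\le2^{\mathrm{poly}(S,\nu)}$ such that*

$$
\sum_{k\ge n}y_k\le2^{\mathrm{poly}(S,\nu,\log R)}\,n^{-1/(2\nu)}\min_i\pi(R,i)
\qquad(R\ge R_0,\ n\ge R+2m). \tag{3.7}
$$

The proof is in Appendix B.

**Theorem 3.2.** *Let $Q$ and $f\ge0$ be piecewise polynomial, let $N=\infty$, and suppose that Conditions 1 and 2 hold. Given any integer $\nu\ge1$ satisfying (3.6), one can compute $\pi f$ with relative error $\varepsilon$ in time polynomial in $S$ and $\nu$. In particular:*

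1. *on the class of all inputs with $\sum_kky_k<\infty$, the time is polynomial in $S$;*
2. *for each fixed $Q$ and $f$, the time is polynomial in $\log(1/\varepsilon)$.*

*No numerical bound on the sum in (3.6) is required.*

*Proof.* Choose $R\ge R_0$, of polynomial bit length, in the last piece and beyond the real zeros of the nonzero entries of $f(t)$. Nonzero values of the input polynomials at integers are $\gtrsim1$ in modulus. Hence $\pi_ke\lesssim y_k$. Also, $\min_i\pi(R,i)\lesssim\pi f$ unless $f$ vanishes on the last piece.

By (3.7), we can choose $n\ge R+2m$ with $\log n=\mathrm{poly}(S,\nu)$ such that the levels above $n$ contribute at most a fraction $\varepsilon/10$ of both $\pi e$ and $\pi f$. It remains to compute

$$
\sum_{k\le n}\pi_kf_k\Big/\sum_{k\le n}\pi_ke. \tag{3.8}
$$

Form a finite chain $Q'$ by deleting the levels above some $N'\ge n+2m$ and the transitions into them, and adding rate $1$ between all distinct states of level $N'$. It satisfies Condition 1, since an excursion above $N'$ can be replaced by at most one transition.

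Let $\Gamma,\Gamma'$ be the generators of the two chains censored to level $n$. Their off-diagonal entries in row $i$ differ by at most the rate $\kappa_i$ of excursions from $(n,i)$ that reach level $N'$. In the original chain, each such excursion contains a jump out of level $N'$. Thus $\pi(n,i)\kappa_i\le y_{N'}$, and (3.7) with $R=n$ gives

$$
|\Gamma-\Gamma'|\le2^{\mathrm{poly}(S,\nu)}(N')^{-1/(2\nu)} .
$$

The vectors $\pi_n,\pi_n'$ are proportional to the principal minors of order $m-1$ of $-\Gamma,-\Gamma'$. The entries of $\Gamma$ are at most $2^{\mathrm{poly}(S,\nu)}$ in modulus. By Condition 1, its rates of size at least $2^{-\mathrm{poly}(S,\nu)}$ form a strongly connected graph. The matrix-tree theorem therefore bounds the minors below by $2^{-\mathrm{poly}(S,\nu)}$.

Consequently, for some $N'$ with $\log N'=\mathrm{poly}(S,\nu)$, the vectors $\pi_n$ and $\pi_n'$ are proportional up to entrywise relative error $\varepsilon/10$. The lower levels are obtained in both chains by multiplying by the same nonnegative matrices $Q_{k+1,k}K_k^{-1}$, so this comparison holds on all levels up to $n$. Two applications of Theorem 3.1 to $Q'$, each with accuracy $\varepsilon/20$, now give (3.8) with sufficient accuracy. $\square$

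*Remark 3.2.* For the birth-and-death chain with birth rate $k+1$ and death rate $k+4$ ($k\ge1$), $\pi_k$ is of order $k^{-4}$. A truncation with total variation error $\varepsilon$ needs at least a constant times $\varepsilon^{-1/3}$ levels. Theorem 3.2 applies with $\nu=1$ to every bounded piecewise polynomial $f\ge0$.

## 4 Applicability of the proposed algorithm

We first extend Theorem 3.2 to two classes of upper block-Hessenberg generators. We then check its hypotheses for the two queueing models considered in [15].

### 4.1 Upper block-Hessenberg generators

Let $N=\infty$, and allow upward jumps of more than one level, keeping Conditions 1 and 2.

If the jumps are bounded by $b$ and their rates are piecewise polynomial, group the levels $b$ at a time. The result is a piecewise polynomial LD-QBD with $bm$ phases, and Condition 1 holds with $2bh$.

Unbounded jumps are allowed when they are of phase type:

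$$
Q_{k,k+\ell}=V(k)T^{\ell-1}J,\qquad\ell\ge1. \tag{4.1}
$$

Here $T$ has order $b$ and spectral radius less than one, $(T\ J)$ is rational and stochastic, and $V(k)\ge O$ is piecewise polynomial with no zero column.

Add $b$ auxiliary phases to each level. They are entered from the original phases of that level at the rates $V(k)$. From them, the chain moves up one level, to auxiliary phases at the rates $T$ and to original phases at the rates $J$. Censoring the auxiliary phases recovers $Q$, so $\pi f$ is a ratio of two stationary expectations of this LD-QBD.

In a path supplied by Condition 1, every upward jump has size at most $h$, because downward jumps have size one. Every auxiliary state can be entered from its own level and leads to an original state within $b$ steps. Thus Condition 1 holds with a constant polynomial in $h$ and $b$. Ergodicity, Condition 2 and (3.6) carry over because the jump sizes have geometric tails.

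**Corollary 4.1.** *Theorem 3.2 holds for both classes of upper block-Hessenberg generators, with time also polynomial in $b$.*

### 4.2 BMAP/M/$\infty$ queue

Consider a batch Markovian arrival process $\{D_\ell\}$ with rational parameters, an irreducible phase process and a positive arrival rate. Suppose that its batches are bounded by $b$ or have the form (4.1). Each customer is served at a rational rate $\mu>0$, so the rates are affine in the number of customers.

Within $2m$ transitions, the arrival process can produce an arrival and reach any prescribed phase, using batches of size at most $b$. Services then lower the level without changing the phase. Hence Condition 1 holds with $h=O(mb)$. For every integer $j\ge1$, the drift of $k^j$ is $-j\mu k^j+O(k^{j-1})$. The chain is thus ergodic with all moments finite, and we may take $\nu=1$.

Stationary probabilities, tail probabilities and moments are therefore computable in polynomial time. A level-by-level algorithm must at least reach the mean number of customers, which can be exponential in the length of the input. The same argument covers the BMAP/M/$c$+M queue with abandonment, with the number $c$ of servers written in binary.

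### 4.3 M/M/$s$ retrial queue

Take the orbit size as the level and the number of busy servers as the phase. Then $m=s+1$ and the rates are affine. Any phase can be reached within a level in at most $s$ transitions, so Condition 1 holds with $h=2s+1$.

If the arrival rate is below the total service capacity, the geometric drift inequality in [15, Proposition 4.1] shows that all moments are finite. Theorem 3.2 again applies with $\nu=1$. Thus the blocking probability, the mean orbit size and individual stationary probabilities of every stable M/M/$s$ retrial queue with rational rates can be computed in time polynomial in $s$, the input length and $\log(1/\varepsilon)$. The bound is uniform in heavy traffic and for slow retrials.

## 5 Concluding remarks

Under Condition 1, piecewise polynomial level dependence is compatible with a running time polylogarithmic in the number of levels. Some structure in the rates is necessary for this. In a birth-and-death chain on $\{0,\dots,N\}$ with unit rates, doubling one birth rate below level $N/2$ changes $\pi_0$ by a constant factor. An algorithm that can only query arbitrary rates therefore needs $\Omega(N)$ queries.

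Three limitations remain. We have not treated irreducible chains that violate Condition 1. For infinite chains, the time depends polynomially on $\nu$, which can be exponentially large very close to a critical case. Finally, the polynomial exponents have not been optimized, and we make no claim about the practical speed of the algorithm.

## Appendix A. Proof of Lemma 2.1

Let $E$ be a conservative block-tridiagonal generator with off-diagonal entries at most $m+2$. Let $\pi^\eta$ be the stationary vector of $Q^\eta=Q+\eta E$, $0\le\eta\le1$. We claim that

$$
\left|\frac{d}{d\eta}\log\pi^\eta(x)\right|\lesssim1\qquad\text{for every state }x. \tag{A.1}
$$

The nonzero rates of $Q$ are moderate. Hence the jump chain of $Q^\eta$ follows any given $Q$-path of length at most $h$ with moderate probability.

Fix distinct states $x,x'$ whose levels differ by at most one. Let $\phi(y)$ be the probability of hitting $x'$ before $x$, starting from $y$, and put $a(x,x')=(Q^\eta\phi)(x)$. This is the rate from $x$ to $x'$ in the chain censored to these two states. It is moderate by Condition 1, and

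$$
\pi^\eta(x)\,a(x,x')=\pi^\eta(x')\,a(x',x). \tag{A.2}
$$

Let $\mathcal G$ be the Green function of the chain killed on $\{x,x'\}$. Differentiating the equations for $\phi$ gives

$$
\frac{d}{d\eta}a(x,x')=(E\phi)(x)+\sum_{y,z\notin\{x,x'\}}Q^\eta(x,y)\,\mathcal G(y,z)\,(E\phi)(z). \tag{A.3}
$$

Take $z'\ne z$ with $E(z,z')>0$, and let $p$ be the probability that the chain started at $z'$ hits $\{x,x'\}$ before $z$. Then $|\phi(z')-\phi(z)|\le p$. The quantity $1/\mathcal G(z,z)$ is the rate of leaving $z$ and being killed before returning. Following a shortest $Q$-path from $z$ to $z'$ shows that this rate is $\gtrsim p$. Therefore

$$
\mathcal G(y,z)\,|\phi(z')-\phi(z)|\le\mathcal G(z,z)\,p\lesssim1 .
$$

There are $m(N+1)\lesssim1$ states, so (A.3) is $\lesssim1$ in modulus. By (A.2), the same holds for the derivative of $\log(\pi^\eta(x)/\pi^\eta(x'))$. Adding at most $N+1$ such bounds and normalizing proves (A.1).

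Choose a rational $\eta=2^{-\mathrm{poly}}$ small enough that (A.1) gives the required relative error. On each piece, take $E=E'+\kappa E''$ with $0<\kappa\le1$. In $E'$, every off-diagonal entry of the three block diagonals is $1$. In $E''$, the level rises at rate $2$ and falls at rate $1$ without a change of phase, and phase $i$ moves to $i-1$ at rate $i-1$. Transitions out of the state space are omitted.

Positivity is now clear. The characteristic polynomial $\chi$ of $E''$ is

$$
\prod_{i=1}^m\big(2z^2-(2+i)z+1\big),
$$

which has $2m$ distinct nonzero roots. Since $\Psi$ is homogeneous in the blocks, its value for $Q+\eta E'+\eta\kappa E''$ is a polynomial in $\kappa$, of degree $O(m^2)$, with nonzero leading coefficient. Testing $O(m^2)$ rational values of $\kappa$ finds one for which $\Psi\not\equiv0$. $\square$

## Appendix B. Proof of Lemma 3.2

On the last piece, regard the entries of $\pi_k,\dots,\pi_{k+2m}$ as $(2m+1)m$ unknowns over $\mathbb Q(k)$. The $(2m-1)m$ balance equations at the interior levels are independent, because every finite principal submatrix of $Q$ is nonsingular. Modulo these equations, the $2m+1$ forms $y_k,\dots,y_{k+2m}$ are therefore dependent. In polynomial time, we find integer polynomials $p_j$, not all zero, such that

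$$
\sum_{j=0}^{2m}p_j(k)\,y_{k+j}=0\qquad\text{throughout the last piece}. \tag{B.1}
$$

We form the usual indicial polynomial of the adjoint recurrence. With $\nabla\phi(k)=\phi(k)-\phi(k-1)$, write

$$
\sum_jp_j(k-j)\phi(k-j)=\sum_{i=0}^{2m}c_i(k)\nabla^i\phi(k),\qquad
d=\max_{c_i\ne0}(\deg c_i-i).
$$

For $\phi(k)=k^{s-d}$, Taylor's formula expresses this as $\mathcal I(s)k^s+\mathcal E_k(s)$. Here $\mathcal I(s)$ is the sum, over the maximizing $i$, of the leading coefficient of $c_i$ times $(s-d)(s-d-1)\cdots(s-d-i+1)$. It is a nonzero integer polynomial of degree at most $2m$.

For $k>4m$, the remainder $\mathcal E_k$ is entire and is $O(k^{\operatorname{Re}s-1})$ locally uniformly in $s$. For $0\le s\le1$, it satisfies $|\mathcal E_k(s)|\lesssim k^{s-1}$.

Take $R>4m$ in the last piece, and put $\zeta(s)=\sum_{k\ge R+2m}y_kk^s$. Multiply (B.1) by $k^{s-d}$ and sum over $k\ge R$. For sufficiently negative $\operatorname{Re}s$, the sums converge absolutely and give

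$$
\mathcal I(s)\zeta(s)=-b(s)-\sum_{k\ge R+2m}y_k\mathcal E_k(s), \tag{B.2}
$$

where $b(s)$ is an entire function collecting the terms in $y_R,\dots,y_{R+2m-1}$.

Let $\sigma\ge0$ be the supremum of the real $s$ for which $\zeta(s)$ converges. The right side of (B.2) is holomorphic for $\operatorname{Re}s<\sigma+1$. Thus (B.2) holds for $\operatorname{Re}s<\sigma$, and it continues $\zeta$ meromorphically across $\sigma$ if $\sigma$ is finite.

Landau's theorem states that a Dirichlet series with nonnegative coefficients is singular at a finite abscissa of convergence. A finite $\sigma$ is therefore a pole of $\zeta$ and a root of $\mathcal I$. Since $\zeta(0)<\infty$, monotone convergence excludes $\sigma=0$. Hence (3.6) holds whenever $1/\nu$ is smaller than every positive root of $\mathcal I$. Such a $\nu$ is computable in polynomial time.

Now let $\nu$ be any integer satisfying (3.6). There is $s\in[1/(2\nu),1/\nu)$ at distance at least $1/(10m\nu)$ from all roots of $\mathcal I$, so that

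$$
|\mathcal I(s)|\ge(10m\nu)^{-2m}.
$$

The last sum in (B.2) is $\lesssim\zeta(s)/R$ in modulus. For $R\ge R_0=2^{\mathrm{poly}(S,\nu)}$, it is at most $|\mathcal I(s)|\zeta(s)/2$. Therefore

$$
\zeta(s)\le\frac{2|b(s)|}{|\mathcal I(s)|}\le2^{\mathrm{poly}(S,\nu,\log R)}\max_{R\le k<R+2m}y_k .
$$

Finally, stationarity gives $\pi(x)Q(x,x')\le\pi(x')|Q(x',x')|$ for $x\ne x'$. Applying this along the paths of Condition 1 bounds the maximum by $2^{\mathrm{poly}(S,\log R)}\min_i\pi(R,i)$. Since $\sum_{k\ge n}y_k\le n^{-s}\zeta(s)$, we obtain (3.7). $\square$
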